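\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\chidp}{\chi_{DP}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\prob}[1]{\mathbf{Pr}[#1]}

\title{A short proof of Borodin--Kostochka conjecture for correspondence coloring of graphs of large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Kang and Mik\v{s}an\'ik proved that for $\Delta\ge 3\cdot 10^9$, every graph of maximum degree at most $\Delta$ with no clique of size $\Delta$ has correspondence chromatic number at most $\Delta-1$. We give a short self-contained proof of this theorem, valid for all $\Delta\ge 10^6$. It needs neither a random coloring nor a sparse-dense decomposition. Randomness only serves to arrange the vertices, and the colors are then chosen greedily or by the pigeonhole principle.
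\end{abstract}

\section{Introduction}

\emph{How many colors can be saved over greedy coloring once the obvious local obstruction is excluded?}
A graph of maximum degree $\Delta$ can be colored greedily with $\Delta+1$ colors. Brooks~\cite{Bro41} showed that for $\Delta\ge 3$, only a clique of size $\Delta+1$ prevents us from saving one of them. The corresponding statement about saving a second color has been open since 1977.\footnote{Graphs are finite and simple. We write $\Delta(G)$ for the maximum degree, $\omega(G)$ for the clique number, $\chi(G)$ for the chromatic number and $\chi_\ell(G)$ for the list chromatic number of $G$.}

\begin{conj}[Borodin and Kostochka~\cite{BK77}]
If $\Delta(G)\ge 9$ and $\omega(G)<\Delta(G)$, then $\chi(G)<\Delta(G)$.
\end{conj}

Reed~\cite{Ree99} proved the conjecture for $\Delta(G)\ge 10^{14}$. The threshold was recently lowered to $5.3\cdot 10^6$ by Liu, Sun, Wang and Zeng~\cite{LSWZ26}, and to $750$ in a computer-assisted work of Chen~\cite{Che26}. Choi, Kierstead and Rabern~\cite{CKR23} obtained the conclusion for $\chi_\ell$ when $\Delta(G)\ge 10^{20}$.

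This paper concerns a further generalization of coloring, due to Dvo\v{r}\'ak and Postle~\cite{DP18}. A \emph{correspondence assignment} $(L,\Pi)$ for a graph $G$ consists of
\begin{itemize}
\item a list $L(v)$ of colors for each vertex $v$, and
\item a matching $\Pi(uv)$ between $\{u\}\times L(u)$ and $\{v\}\times L(v)$ for each edge $uv$.
\end{itemize}
If $(u,\alpha)$ and $(v,\beta)$ are matched, then the color $\alpha$ at $u$ \emph{blocks} the color $\beta$ at $v$. An \emph{$(L,\Pi)$-coloring} selects a color from each list so that no selected color blocks another. The \emph{correspondence chromatic number} $\chidp(G)$ is the least $q$ such that an $(L,\Pi)$-coloring exists whenever all lists have size at least $q$. Matching equal colors shows that $\chi(G)\le\chi_\ell(G)\le\chidp(G)$.

\begin{theorem}[Dvo\v{r}\'ak, Kang and Mik\v{s}an\'ik~\cite{DKM26}]\label{thm:dkm}
Let $\Delta\ge 3\cdot 10^9$ be an integer. Every graph $G$ with $\Delta(G)\le\Delta$ and $\omega(G)\le\Delta-1$ satisfies $\chidp(G)\le\Delta-1$.
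\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:dkm}. It also yields a smaller threshold.

\begin{theorem}\label{thm:main}
Let $\Delta\ge 10^6$ be an integer. Every graph $G$ with $\Delta(G)\le\Delta$ and $\omega(G)\le\Delta-1$ satisfies $\chidp(G)\le\Delta-1$.
\end{theorem}

Together with Brooks' theorem for correspondence coloring~\cite{BKP17}, this gives $\chidp(G)\le\max(\omega(G),\Delta-1)$ whenever $\Delta\ge\max(\Delta(G),10^6)$. To our knowledge, the threshold is new for list coloring as well.

The proofs in~\cite{Ree99,LSWZ26,Che26,CKR23,DKM26} share a three-step plan. They exclude reducible configurations from a minimal counterexample, decompose it into near-cliques and vertices with sparse neighborhoods, and show that a random partial coloring repeats enough colors around both. In~\cite{DKM26}, the last step involves McDiarmid's inequality, two resampling processes for a uniformly random coloring, and the lopsided Local Lemma. We shorten the first step and replace the other two.

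With lists of size $\Delta-1$, a vertex can always be colored if two of its neighbors come after it. So only the few vertices colored last need to save colors, and we can arrange their savings deliberately. We remove disjoint cliques of a suitable kind until no large clique remains, and use two devices.
\begin{itemize}
\item In the remainder, every large set contains many disjoint non-edges. Each of the last vertices can therefore be given two non-edges of its own inside its neighborhood. We color the ends of each non-edge so that together they block only one color at that vertex.
\item For the cliques, we color a random set of vertices \emph{in an arbitrary way}. Within each clique, some vertices then have more colored neighbors than others. A vertex with many available colors can take one that does no harm to a neighbor with few.
\end{itemize}
Both devices depend only on which vertices are colored, and not on their colors. For this reason, Chernoff bounds and the ordinary Local Lemma suffice.

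Several ingredients come from earlier work. The first device goes back to Lov\'asz's proof of Brooks' theorem~\cite{Lov75}; it is applied at many places at once in distributed $\Delta$-coloring, see e.g.~\cite{JM25}. The move in the second device is the saving operation of Bernshteyn and Lee~\cite{BL23}, who also combine it with probabilistic arguments to color graphs of girth at least five or of bounded chromatic number. Disjoint pairs of outside neighbors of clique vertices were already used by Reed~\cite{Ree99}. Lemmas~\ref{lem:nearclique} and~\ref{lem:fourteen} are variants of lemmas from~\cite{Ree99,CKR23,DKM26}. In proving them, we borrow from~\cite{DKM26} the treatment of three independent vertices joined to a $6$-clique, and the idea of adding an edge with a prescribed matching. Most of the remaining case analysis is replaced by Lemma~\ref{lem:extend}.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:forbidden} describes the neighborhoods of cliques in a minimal counterexample, and Section~\ref{sec:decomp} selects the disjoint cliques. Section~\ref{sec:prob} makes the random choices and colors the graph.

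\section{Definitions and Preliminaries}\label{sec:prelim}

The neighborhood of a vertex $v$ is denoted by $N(v)$. We regard cliques as sets of vertices. A \emph{near-clique} is a set that becomes a clique after removing at most one vertex, and a \emph{non-edge} is a pair of distinct non-adjacent vertices.

\subsection{Correspondence coloring}

In this subsection, $(L,\Pi)$ is a correspondence assignment for a graph $G$ with $|L(v)|\ge\deg v-1$ for all $v$. We build colorings step by step, and $\psi$ always denotes the current \emph{partial coloring}, that is, an $(L,\Pi)$-coloring of an induced subgraph. For an uncolored vertex $v$, let $L_\psi(v)$ be the set of its \emph{available} colors, those not blocked by a colored neighbor, and let $d_\psi(v)$ be the number of its uncolored neighbors. As in~\cite{DKM26}, the \emph{excess} of $v$ is
\[\exc_\psi(v)=|L_\psi(v)|-d_\psi(v).\]
Coloring a neighbor of $v$ lowers $d_\psi(v)$ by one and $|L_\psi(v)|$ by at most one. Hence the excess never decreases, and it is always at least $-1$. This gives the following.

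\begin{observation}\label{obs:greedy}
An uncolored vertex has an available color if it has two uncolored neighbors, or non-negative excess and one uncolored neighbor, or positive excess. In particular, $\psi$ extends to any uncolored clique containing distinct vertices $v$ and $w$ with $\exc_\psi(v)\ge 0$ and $\exc_\psi(w)\ge 1$, by coloring $v$ and then $w$ last.
\end{observation}

The next observation covers both devices from the introduction; we use it with $|I|\in\{1,2\}$ and $t\in\{0,1\}$.

\begin{observation}\label{obs:save}
Let $w$ be an uncolored vertex and let $I$ be an independent set of its uncolored neighbors, each with an available color. If
\[\sum_{u\in I}|L_\psi(u)|\ge d_\psi(w)+t,\]
then $I$ can be colored so that the excess of $w$ becomes at least $\min(t,\exc_\psi(w)+1)$.
\end{observation}
\begin{proof}
If $\exc_\psi(w)\ge t$, then any available colors will do. Otherwise, the sum exceeds $|L_\psi(w)|$. Thus some available color at a vertex of $I$ blocks nothing in $L_\psi(w)$, or available colors at two vertices of $I$ block the same color at $w$. Use this color or these two colors, and color the rest of $I$ arbitrarily. Then $w$ loses $|I|$ uncolored neighbors and fewer than $|I|$ available colors.
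\end{proof}

\subsection{Probabilistic tools}

We need two textbook results, see~\cite{AS16,MR02}.

\begin{theorem}[Lov\'asz Local Lemma]\label{thm:lll}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that each event has probability at most $p$ and shares a variable with at most $d$ other events, where $d\ge 1$. If $4pd\le 1$, then with positive probability none of the events occurs.
\end{theorem}

\begin{theorem}[Chernoff Bounds]\label{thm:chernoff}
If $X$ is a sum of independent Bernoulli variables, $0<\eta\le\mathbb{E}[X]\le\lambda$ and $t\ge 0$, then
\[\prob{X\ge\lambda+t}\le e^{-t^2/(2\lambda+t)}\qquad\text{and}\qquad\prob{X\le\eta-t}\le e^{-t^2/(2\eta)}.\]
In particular, $\prob{X\le 3}\le e^{3-\eta/2}$.
\end{theorem}

\section{Forbidden configurations}\label{sec:forbidden}

For the rest of the paper, fix $\Delta\ge 10^6$ and suppose that $G$ is a counterexample to Theorem~\ref{thm:main} with as few vertices as possible. Fix a correspondence assignment $(L,\Pi)$ with lists of size exactly $\Delta-1$ for which $G$ has no coloring. By enlarging the matchings, we can assume that they are all perfect. Every proper induced subgraph of $G$ has a coloring by minimality, and so every vertex of $G$ has degree $\Delta-1$ or $\Delta$.

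\subsection{Near-cliques}

The following lemma shows that a single saved color is enough to finish coloring a near-clique that is not a clique.

\begin{lemma}\label{lem:extend}
Let $K$ be a clique, and let $u\notin K$ have at least five neighbors and at least one non-neighbor in $K$. In any coloring of $G-(K\cup\{u\})$, every neighbor $w\in K$ of $u$ has excess $-1$.
\end{lemma}
\begin{proof}
Suppose that $w$ has non-negative excess. We get a contradiction by extending the coloring to $G$. In $K\setminus\{w\}$, choose a non-neighbor $u'$ and four neighbors $x,x',z,z'$ of $u$, and color all other vertices of $K\setminus\{w\}$ greedily. Seven vertices remain, and $uu'$ is the only non-edge among them. Since $|L_\psi(x)|\ge 5=d_\psi(u)$, Observation~\ref{obs:save} lets us color $x$ so that $u$ gets non-negative excess. After that, $|L_\psi(x')|\ge 4=d_\psi(u')$, and we color $x'$ so that $u'$ gets non-negative excess.

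Now $w$ has at least four available colors, and each of $u,u',z,z'$ has at least three. Consider the coloring problem on these five vertices alone. Discarding colors and enlarging matchings makes it no easier, so we can assume that the lists have exactly these sizes and that every color at $u$, $u'$ and $z$ blocks a color at $w$. Each of these three vertices then misses just one of the four colors of $w$. Hence there are colors $\alpha$ at $u$, $\alpha'$ at $u'$ and $\beta$ at $z$ that all block the same color at $w$.
\begin{itemize}
\item If $\alpha$ does not block $\beta$, then use them on $u$ and $z$. This leaves the triangle $wu'z'$, with $\exc_\psi(w)\ge 1$ and $\exc_\psi(u')\ge 0$. The case that $\alpha'$ does not block $\beta$ is symmetric.
\item If both $\alpha$ and $\alpha'$ block $\beta$, then use them on $u$ and $u'$. This leaves the triangle $wzz'$, with $\exc_\psi(w)\ge 1$ and $\exc_\psi(z)\ge 0$.
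\end{itemize}
In both cases, Observation~\ref{obs:greedy} completes the coloring.
\end{proof}

\begin{lemma}\label{lem:nearclique}
Let $Q$ be a clique, let $w\in Q$, and let $D\supseteq Q$ be a set of vertices. If every vertex of $D\setminus Q$ is adjacent to $w$ and has at least six neighbors in $Q$, then $D$ is a near-clique.
\end{lemma}
\begin{proof}
Let $K$ be a clique maximal subject to $Q\subseteq K\subseteq D$, so that each vertex of $D\setminus K$ has a non-neighbor in $K$. We can assume that $|D\setminus K|\ge 2$.

Suppose first that distinct $u_1,u_2\in D\setminus K$ have distinct non-neighbors $u_1',u_2'\in K$, respectively. Color $G-(K\cup\{u_1,u_2\})$. Then
\[|L_\psi(u_2)|+|L_\psi(u_2')|\ge 5+(|K|-2)>|K|+1=d_\psi(w),\]
so by Observation~\ref{obs:save} we can color $u_2$ and $u_2'$ to give $w$ non-negative excess. This contradicts Lemma~\ref{lem:extend} for $K\setminus\{u_2'\}$ and $u_1$.

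Therefore, all vertices of $D\setminus K$ have the same unique non-neighbor $u'$ in $K$. If they are pairwise adjacent, then $D\setminus\{u'\}$ is a clique and we are done. Otherwise, take a non-edge $u_1u_2$ in $D\setminus K$ and a set $Z$ of six vertices of $K\setminus\{u'\}$, and color $G-(Z\cup\{u',u_1,u_2\})$. Each $z\in Z$ has at least seven available colors, so $|L_\psi(z)|\ge d_\psi(u')+1$, and this inequality survives coloring another vertex of $Z$. By two applications of Observation~\ref{obs:save}, we color two vertices of $Z$ so that $u'$ gets positive excess. Any remaining $z\in Z$ now satisfies $|L_\psi(u_1)|+|L_\psi(u_2)|\ge 3+3=d_\psi(z)$, so we can color $u_1$ and $u_2$ to give one such $z$ non-negative excess. The uncolored vertices form a clique, and Observation~\ref{obs:greedy} yields a coloring of $G$, a contradiction.
\end{proof}

\subsection{Clique neighborhoods}

Cliques of size $\Delta-1$ need one more argument.

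\begin{lemma}\label{lem:fourteen}
If $K$ is a clique of size $\Delta-1$, then every vertex $u\notin K$ has at most $14$ neighbors in $K$.
\end{lemma}
\begin{proof}
Suppose that $U=N(u)\cap K$ has size at least $15$, and let $G'=G-(K\cup\{u\})$. Since $\omega(G)<\Delta$, the vertex $u$ has a non-neighbor in $K$. Consider any coloring $\psi$ of $G'$. Each $w\in U$ has $d_\psi(w)=\Delta-1$, and its excess is $-1$ by Lemma~\ref{lem:extend}. Thus $w$ has exactly one neighbor $x_w$ in $G'$ and exactly one unavailable color. For distinct $w,w'\in U$, these two unavailable colors are matched by $\Pi(ww')$. Indeed, otherwise we could give $w'$ the color matched to the unavailable color of $w$. This would raise the excess of $w$, contrary to Lemma~\ref{lem:extend} for $K\setminus\{w'\}$ and $u$.

Let $S=\{x_w:w\in U\}$. Composing the matchings along the paths $x_www'x_{w'}$, we obtain for all distinct $x,y\in S$ a bijection $\pi_{xy}\colon L(x)\to L(y)$ such that
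\begin{equation}\label{eq:rigid}
\psi(y)=\pi_{xy}(\psi(x))\quad\text{for every coloring $\psi$ of $G'$.}
\end{equation}
We have $|S|\ge 2$, since if $S=\{x\}$, then $K\cup\{u,x\}$ would be a near-clique of size $\Delta+1$ by Lemma~\ref{lem:nearclique}. A vertex of $S$ with three neighbors in $U$ would have degree at most $\Delta-3$ in $G'$, and so it could be recolored on its own, violating~\eqref{eq:rigid}. Hence $|S|\ge\lceil 15/2\rceil=8$. Note also that all vertices of $S$ have degree at most $\Delta-1$ in $G'$.

Next, we show that $G[S]$ has many edges. If $xy$ is a non-edge in $S$, add it to $G'$ as an edge with the matching $\pi_{xy}$. The resulting graph has maximum degree at most $\Delta$, and it has no coloring by~\eqref{eq:rigid}. By the minimality of $G$, it contains a clique of size $\Delta$. So $G'$ contains a clique $K_y$ of $\Delta-2$ common neighbors of $x$ and $y$. Suppose that $x$ has three non-neighbors $y_1,y_2,y_3\in S\setminus\{x\}$. Each $K_{y_i}$ omits at most one neighbor of $x$ in $G'$, so some vertex lies in all three cliques. It is adjacent to $x,y_1,y_2,y_3$ and to $\Delta-3$ vertices of $K_{y_1}$, which is too many. Therefore $G[S]$ has minimum degree at least $|S|-3\ge 5$, and thus more than $2|S|$ edges.

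Finally, fix a coloring of $G'$. If $x\in S$ has $\Delta-1$ neighbors in $G'$, then two of them block the same color at $x$, because none blocks the color of $x$. For each such $x$, mark the edges from $x$ to two such neighbors. Some edge $xy$ of $G[S]$ is left unmarked. Uncolor $x$ and $y$. At most $\Delta-3$ colors are now blocked at each of them, so both have at least two available colors. We can therefore give $x$ a different color than before and then color $y$. As the other vertices of $S$ keep their colors, this contradicts~\eqref{eq:rigid}.
\end{proof}

The following consequence is all that we need from these lemmas.

\begin{theorem}\label{thm:loose}
Let $Q$ be a clique of size at least $16$. Every $w\in Q$ has at least $\deg w-\Delta+2$ neighbors outside $Q$ that each have at most $14$ neighbors in $Q$.
\end{theorem}
\begin{proof}
Let $D$ consist of the vertices of $N(w)\cup\{w\}$ with at least $15$ neighbors in $Q$. Then $Q\subseteq D$, and it suffices to show that $|D|\le\Delta-1$. By Lemma~\ref{lem:nearclique}, $D\setminus\{u\}$ is a clique for some $u\in D$. If $|D|\ge\Delta$, then this clique has size exactly $\Delta-1$ and contains at least $15$ neighbors of $u$, contrary to Lemma~\ref{lem:fourteen}.
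\end{proof}

\section{Clique decomposition}\label{sec:decomp}

Let $k=\lceil\Delta/400\rceil$. We now remove from $G$ cliques whose vertices have private outside neighbors.

\begin{definition}
A \emph{cell} is a clique $Q$ of size $2k$ together with, for each $w\in Q$, a set $P(w)$ of exactly $\deg w-\Delta+2$ vertices outside $Q$ whose only neighbor in $Q$ is $w$.
\end{definition}

\noindent Within one cell, the sets $P(w)$ are pairwise disjoint and have size one or two.

\begin{theorem}\label{thm:decomp}
The set $V(G)$ can be partitioned into cells $Q_1,\ldots,Q_n$ (possibly $n=0$) and a set $W$ in which every clique has size at most $0.266\Delta$.
\end{theorem}
\begin{proof}
Take a maximal family of cells whose cliques are pairwise disjoint, and let $W$ be the set of vertices outside these cliques. We put no restriction on how the sets $P(w)$ meet other cells. Since $106k\le 0.266\Delta$, it suffices to find a cell in every clique $K$ of size $106k$.

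By Theorem~\ref{thm:loose}, each $w\in K$ has a set $P(w)$ of $\deg w-\Delta+2$ neighbors outside $K$, each with at most $14$ neighbors in $K$. Draw an arc from $w$ to every other vertex of $K$ that has a neighbor in $P(w)$. All outdegrees are at most $2\cdot 13=26$, so the underlying graph is $52$-degenerate, and hence $53$-colorable. It thus has an independent set of size $2k$, and this set is a cell.
\end{proof}

\section{Probabilistic analysis}\label{sec:prob}

Fix a partition as in Theorem~\ref{thm:decomp}. We make two random choices, neither of which depends on $(L,\Pi)$.

\subsection{The schedule}

Consider a partition of $V(G)$ into sets $A$, $B$, $C$, together with a subset $R\subseteq C$. We are going to color $A$ first, and then the sets $B\cap Q_1,\ldots,B\cap Q_n$ in turn. When $Q_i$ is reached, the colored set will be
\[X_i=A\cup\bigl(B\cap(Q_1\cup\dots\cup Q_{i-1})\bigr).\]
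Let $h_i(v)=|N(v)\cap X_i|$. We call $(A,B,C,R)$ a \emph{schedule} if the following conditions hold.
\begin{itemize}
\item[(i)] Every vertex has at most $0.4\Delta$ neighbors in $A$.
\item[(ii)] Every vertex has at least two and at most $\Delta/2000$ neighbors in $R$.
\item[(iii)] Every vertex has at least $0.3\Delta$ neighbors in $(A\cap W)\cup(C\setminus W)$.
\item[(iv)] Every cell $Q_i$ contains two vertices of $C$, called \emph{receivers}, and four vertices of $B$, called \emph{donors}, such that $h_i(w)\ge h_i(x)+|P(w)|$ for each receiver $w$ and each donor $x$.
\end{itemize}

\begin{lemma}\label{lem:schedule}
There exists a schedule.
\end{lemma}
\begin{proof}
Independently for each vertex, put it into $A$, $B$ or $C$ with probability $1/3$ each, and in the last case put it also into $R$ with probability $3/4000$. Let $\varepsilon=e^{3-\Delta/21600}$.

For a vertex $v$, let $E_v$ be the event that (i), (ii) or (iii) fails at $v$. The three numbers in question are binomial, with means $\frac13\deg v$, $\frac1{4000}\deg v$ and $\frac13\deg v$. Apply Theorem~\ref{thm:chernoff} with $\lambda=\Delta/3$ for (i), with $\eta=\Delta/5000$ and $\lambda=\Delta/4000$ for (ii), and with $\eta=0.33\Delta$ for (iii). We get
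\[\prob{E_v}\le e^{-\Delta/165}+e^{3-\Delta/10000}+e^{-\Delta/12000}+e^{-\Delta/750}\le 4\varepsilon.\]

For a cell $Q_i$, let $F_i$ be the event that (iv) fails for $Q_i$. Let $Y$ be the union of the disjoint sets $\{v\}\cup P(v)$ over $v\in Q_i$, and condition on the choices at all vertices outside $Y$. This fixes the numbers $g(v)=|(N(v)\cap X_i)\setminus Y|$. For $v\in Q_i\setminus A$, the definition of a cell gives
\[h_i(v)=g(v)+|Q_i\cap A|+|P(v)\cap X_i|.\]
Sort $Q_i$ by $g$, breaking ties in a fixed way, and split it into an upper half $Q^+$ and a lower half $Q^-$, both of size $k$. Call $w\in Q^+$ \emph{lucky} if $w\in C$ and $P(w)\subseteq A$, and call $x\in Q^-$ \emph{lucky} if $x\in B$ and $P(x)\subseteq C$. For such $w$ and $x$,
\[h_i(w)-h_i(x)=g(w)-g(x)+|P(w)|\ge|P(w)|.\]
So (iv) holds if each half has at least four lucky vertices. The vertices of $Q_i$ are lucky independently, each with probability at least $1/27$. Theorem~\ref{thm:chernoff} with $\eta=\Delta/10800\le k/27$ now gives $\prob{F_i}\le 2\varepsilon$.

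The event $E_v$ is determined by the choices at the neighbors of $v$, and $F_i$ by the choices at the vertices with a neighbor in $Q_i$. Thus each event involves at most $2k\Delta$ vertices, and each vertex is involved in at most $2\Delta$ events. Each event therefore shares a variable with at most $4k\Delta^2\le\Delta^3/4$ others. Moreover, $4\varepsilon\Delta^3<1$: this expression is less than $0.7$ for $\Delta=10^6$, and it decreases from there on. Theorem~\ref{thm:lll} finishes the proof.
\end{proof}

\subsection{Disjoint non-edges}

Fix a schedule, along with the receivers and donors of each cell. A vertex of $R\cap W$ is \emph{needy} if it has at most one neighbor in $C\setminus W$. The random selection in the next proof is the usual one for independent transversals~\cite{Alo88}.

\begin{lemma}\label{lem:pairs}
One can assign to every needy vertex $w$ two non-edges in $N(w)\cap A$ so that all assigned non-edges are pairwise disjoint.
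\end{lemma}
\begin{proof}
Let $r=\lfloor\Delta/2000\rfloor$ and $s=16r\le 0.008\Delta$. By (iii), a needy vertex $w$ has at least $0.3\Delta-1$ neighbors in $A\cap W$. A maximal family of disjoint non-edges among them leaves only a clique uncovered, so it has at least $\frac12(0.3\Delta-1-0.266\Delta)\ge 2s$ members. From these, form two disjoint groups of $s$ non-edges each.

Do this for all needy vertices, and select one non-edge from every group, uniformly and independently. For any two intersecting members of different groups, consider the event that both are selected; it has probability $s^{-2}$. By (ii), each vertex occurs in at most $r$ groups, and it occurs at most once in each. Hence each group is involved in at most $2rs$ events, and each event shares a variable with at most $4rs$ others. Since $4\cdot s^{-2}\cdot 4rs=1$, Theorem~\ref{thm:lll} applies.
\end{proof}

\subsection{Completing the proof}

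\begin{proof}[Proof of Theorem~\ref{thm:main}]
We color the minimal counterexample $G$ in five steps. The set $R$ stays uncolored during the first three. By (ii) and Observation~\ref{obs:greedy}, every uncolored vertex has an available color throughout these three steps.
\begin{enumerate}
\item Process the non-edges from Lemma~\ref{lem:pairs} one at a time. When we reach a non-edge $xy$ assigned to $w$, only vertices of $A$ are colored, so (i) gives
\[|L_\psi(x)|+|L_\psi(y)|\ge 2(0.6\Delta-1)\ge\Delta+1\ge d_\psi(w)+1.\]
Color $x$ and $y$ by Observation~\ref{obs:save} with $t=1$. Every needy vertex has two non-edges, and so it ends up with positive excess. Then color the rest of $A$ greedily.

\item For $i=1,\ldots,n$, color $B\cap Q_i$ as follows. At the start, the colored set is $X_i$. By (iv), each receiver $w$ and each donor $x$ of $Q_i$ satisfy
\[|L_\psi(x)|\ge\Delta-1-h_i(x)\ge\Delta-1+|P(w)|-h_i(w)=\deg w+1-h_i(w)=d_\psi(w)+1.\]
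The inequality $|L_\psi(x)|\ge d_\psi(w)+1$ survives coloring other donors of $Q_i$, since they are adjacent to $w$. Allot two donors to each receiver, and color the donors one at a time by Observation~\ref{obs:save} with $t=1$. Both receivers now have positive excess. Then color the rest of $B\cap Q_i$ greedily.

\item Color the rest of $W\setminus R$ greedily. The uncolored set is now $(R\cap W)\cup(C\setminus W)$.

\item Color $R\cap W$ greedily. This is possible, as the needy vertices have positive excess and the others have two uncolored neighbors in $C\setminus W$.

\item Each clique $C\cap Q_i$ contains two receivers with positive excess. Color these cliques one after another by Observation~\ref{obs:greedy}.
\end{enumerate}
The result is an $(L,\Pi)$-coloring of $G$, contrary to the choice of $(L,\Pi)$.
\end{proof}

\end{document}
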